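# A short finite-dimensional proof of the Abbondandolo–Figalli theorem on high action orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbondandolo and Figalli showed that the topology of a path space forces many orbits of a complete Tonelli Lagrangian. We prove their theorem in full using one explicit function on a finite-dimensional manifold: the action of a broken extremal plus a barrier on the lengths of its steps. A single convexity inequality shows that the barrier creates no false critical points below a prescribed level. The proof needs no quadratic modification, Hilbert manifold or Palais–Smale argument. The same method proves their Hamiltonian theorem without Floer theory.

## 1. The theorem and what is new

Let $M$ be a closed connected smooth $n$-manifold, and let $Q\subset M\times M$ be a non-empty closed smooth submanifold. Let $X$ be the space of continuous paths $\gamma:[0,1]\to M$ with $(\gamma(0),\gamma(1))\in Q$. Let $L\in C^2([0,1]\times TM)$. An *extremal* is a curve satisfying the Euler–Lagrange equation of $L$. We assume:

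- **(L1)** $L_{vv}>0$.
- **(L2)** $L(t,q,v)/|v|\to+\infty$ as $|v|\to\infty$, uniformly in $(t,q)$.
- **(L3)** The Euler–Lagrange flow is complete: every extremal extends to $[0,1]$.

A *solution* is an extremal $\gamma\in X$ whose momentum $p=L_v(t,\gamma,\dot\gamma)$ satisfies
$$p(0)[\xi_0]=p(1)[\xi_1]\qquad\text{for all }(\xi_0,\xi_1)\in T_{(\gamma(0),\gamma(1))}Q. \tag{1}$$
Solutions are the stationary points of the action $\mathbb A(\gamma)=\int L(t,\gamma,\dot\gamma)\,dt$ among curves with endpoints in $Q$.

The second variation at a solution is a quadratic form $I$ on the space $W$ of $W^{1,2}$ vector fields $\xi$ along $\gamma$ with $(\xi(0),\xi(1))\in TQ$. The Morse index $m(\gamma)$ is the maximal dimension of a subspace on which $I$ is negative definite. The large Morse index $m^*(\gamma)$ is the maximal dimension of a subspace on which $I\le0$. The cuplength $\operatorname{cl}(X)$ is the supremum of the lengths of non-zero products of positive-degree classes in $H^*(X;\mathbb Z)$.

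**Theorem A** (Abbondandolo–Figalli [1, Theorem 2.1]).

(a) *There are at least $\operatorname{cl}(X)+1$ solutions.*

(b) *If $H_k(X;\mathbb Z)\ne0$, there is a solution with $m(\gamma)\le k\le m^*(\gamma)$.*

(c) *If $H_k(X;\mathbb Z)\neq0$ for infinitely many $k$, there is a sequence of solutions whose actions and Morse indices tend to $+\infty$.*

### Previous proofs

Benci [4] treated periodic orbits of Lagrangians with quadratic growth. The proof in [1] reduces to that growth condition. It requires:

1. a convex modification of $L$ that is quadratic at infinity and keeps a fixed linear lower bound;
2. regularity of the modified action on the Hilbert manifold of $W^{1,2}$ paths;
3. the Palais–Smale condition;
4. infinite-dimensional minimax theory with Morse index estimates;
5. an a priori speed bound, to return to $L$.

Abbondandolo and Schwarz [2] later pointed out that the modified action is in general not $C^2$. This does not affect the Lusternik–Schnirelmann count, but arguments involving the Hessian need extra care. In the periodic case, Mazzucchelli [12, 13] recovers smoothness by passing to broken extremals. He does so after the quadratic modification and inside the $W^{1,2}$ setting. A discretization for autonomous systems at fixed energy appears in [3]. I know of no earlier proof of Theorem A that avoids the quadratic modification.

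### The new proof

We remove items 1–4 by using broken extremals of $L$ itself. The obstacle is that short extremals are under control only for steps of bounded speed, while an action bound does not bound the speed of every step. The sublevels of the discrete action therefore need not be compact.

We add a barrier that makes them compact by construction. The new point is Lemma 2: below the chosen level, every critical point of the resulting function is a true solution.

Broken extremals and the index comparison in Lemma 3 are Morse's method [14, §§15–16], and penalization is a standard device. The use of completeness in (2) is an idea from [1]. No result on quadratic Lagrangians is used.

Sections 2–4 prove Theorem A. Section 5, which is not needed for it, proves the Hamiltonian theorem of [1].

## 2. Conventions and tools

Adding a constant, assume $L\ge0$. The Legendre transform is a $C^1$ diffeomorphism and the dual Hamiltonian is $C^2$, so the Euler–Lagrange flow is $C^1$.

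Embed $M$ in $\mathbb R^d$, and let $\Pi_x:\mathbb R^d\to T_xM$ be the orthogonal projection. It is injective on a neighbourhood of $x$ in $M$ whose size is independent of $x$. For an integer $N\ge2$, put $h=1/N$ and $t_i=ih$.

**Speed bound.** By (L2), each set $\{L\le A\}\subset[0,1]\times TM$ is compact. By (L3), so is the union of the orbits through it. Hence there is $R(A)$ such that
$$\text{an extremal with $L\le A$ at some time has speed $\le R(A)$ at all times.} \tag{2}$$

**Homotopies.** Two continuous families of paths in $X$ that have the same endpoints and are uniformly close enough are homotopic: retract the straight-line homotopy to $M$ from a tubular neighbourhood.

A compact set $K\subset X$ is equicontinuous. Replace each $\kappa\in K$ by its inscribed polygon for one fine subdivision, and retract the polygon to $M$. This gives a map $\kappa\mapsto\tilde\kappa$ that is homotopic to the inclusion $K\subset X$. Its values are $\ell$-Lipschitz paths, for some $\ell=\ell(K)$.

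**Two textbook facts.** Let $S$ be a $C^2$ function on a finite-dimensional manifold, with all sets $\{S\le c\}$ compact. Write $S^A=\{S<A\}$. At a critical point, let $\operatorname{ind}$ be the index of the Hessian and $\operatorname{ind}^*$ its index plus nullity.

- **(LS)** If a product of $j$ positive-degree classes is non-zero in $H^*(S^A)$, then there are at least $j+1$ critical points with $S\le A$.
- **(M)** If $H_k(S^A)\ne0$, then there is a critical point with $S\le A$ and $\operatorname{ind}\le k\le\operatorname{ind}^*$.

The first is the Lusternik–Schnirelmann theorem [5]. For Morse functions, the second follows from [14, Theorem 3.5]. In general, take smooth Morse functions $S_\nu\ge S$ converging to $S$ in $C^2$ on compact sets [9, Chapters 2 and 6]. A cycle that does not bound in $S^A$ lies in $S_\nu^A\subset S^A$ for large $\nu$, and does not bound there. So $S_\nu$ has a critical point of index $k$ in $S^A$. Any limit point of these points is as required.

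## 3. The finite-dimensional function

**Lemma 1** (short extremals). *Fix $\rho>0$ and let $N$ be large. For each $i$ and all $x,y\in M$ with $|y-x|<\rho h$, there is an extremal $c:[t_i,t_{i+1}]\to M$ from $x$ to $y$ with*
$$|\dot c-(y-x)/h|\le1, \tag{3}$$
*such that $(c,\dot c)$ is $C^1$ in $(t,x,y)$. Its action is $C^2$ in $(x,y)$, with differential $p(t_{i+1})\,dy-p(t_i)\,dx$.*

*Proof.* For $v\in T_xM$ with $|v|\le\rho+1$, let $c_v$ be the extremal starting at $(x,v)$ at time $t_i$. The flow is $C^1$. So for small $h$, uniformly in $i$, $x$ and $t\in[t_i,t_{i+1}]$, the map $v\mapsto\dot c_v(t)-v$ and its derivative have norm at most $1/2$. By averaging, the same holds for $f-\mathrm{id}$, where
$$f(v)=\Pi_x\big(c_v(t_{i+1})-x\big)/h.$$

By the contraction principle, $f(v)=\Pi_x(y-x)/h$ has a unique solution in the ball, and it is interior. By the implicit function theorem it is $C^1$ in $(x,y)$. Local injectivity of $\Pi_x$ gives $c_v(t_{i+1})=y$. Both $\dot c_v$ and its mean $(y-x)/h$ lie within $1/2$ of $v$, which proves (3).

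The differential of the action is given by the first variation formula. It is $C^1$, so the action is $C^2$. ∎

Fix $A$ and $R\ge R(A)$, and let $N$ be large enough for Lemma 1 with $\rho=R+2$. For $q=(q_0,\dots,q_N)\in M^{N+1}$, put $w_i=(q_{i+1}-q_i)/h\in\mathbb R^d$. Define
$$P=\{q:\ (q_0,q_N)\in Q,\ |w_i|<R+2\text{ for all }i\}.$$
This is an open subset of $Q\times M^{N-1}$. Joining consecutive points by Lemma 1 gives a broken extremal $\gamma_q$. The map $\Gamma:P\to X$, $q\mapsto\gamma_q$, is continuous and injective. Set
$$S(q)=\mathbb A(\gamma_q)+\sum_{i=0}^{N-1}\beta(|w_i|),\qquad \beta(s)=\frac{\max(s-R-1,\,0)^3}{R+2-s}.$$

The barrier $\beta$ is $C^2$ and nondecreasing, vanishes on $[0,R+1]$, and tends to $+\infty$ at $R+2$. Since $L\ge0$, **the function $S$ is $C^2$ and has compact sublevels**.

**Lemma 2** (no false critical points). *If $dS(q)=0$ and $S(q)\le A$, then $\gamma_q$ is a solution of speed at most $R$. The barrier terms vanish near $q$.*

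*Proof.* Since $\mathbb A(\gamma_q)\le A$, some piece of $\gamma_q$ has $L\le A$ at some time. Extend this piece to an extremal $c$ on $[0,1]$. By (2), $|\dot c|\le R$. We show that if one piece agrees with $c$, then so does each adjacent piece.

Let $t_i$ be their common time, and put $v=\dot c(t_i)$. Let $v'$ be the velocity of the adjacent piece at $t_i$, and let $w\in\{w_{i-1},w_i\}$ be its mean velocity. The piece that agrees with $c$ has speed at most $R$, so its barrier term vanishes near $q$. Whichever side the adjacent piece lies on, the equation $\partial S/\partial q_i=0$ therefore reads
$$L_v(t_i,q_i,v)-L_v(t_i,q_i,v')=\lambda\langle w,\cdot\rangle\quad\text{on }T_{q_i}M.$$
Here $\lambda=\beta'(|w|)/(h|w|)>0$ if $|w|>R+1$, and $\lambda=0$ otherwise.

Evaluate this equation on $v-v'$. Using $|v|\le R$ and $|v'-w|\le1$, we get
$$\big(L_v(t_i,q_i,v)-L_v(t_i,q_i,v')\big)[v-v']=\lambda\langle w,v-v'\rangle\le\lambda|w|\,(R+1-|w|)\le0 .$$
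Strict convexity forces $v=v'$. By uniqueness for the Euler–Lagrange equation, the adjacent piece agrees with $c$.

Thus $\gamma_q=c$ and all $|w_i|\le R$, so the barrier vanishes near $q$. Stationarity in $(q_0,q_N)\in Q$ is now exactly (1). ∎

**Lemma 3** (indices). *The following hold for $N$ large, depending on $R$.*

(i) *Every solution $\gamma$ of speed at most $R$ has $m^*(\gamma)\le n(N+1)$.*

(ii) *For $q$ as in Lemma 2, $\operatorname{ind}(q)=m(\gamma_q)$ and $\operatorname{ind}^*(q)=m^*(\gamma_q)\le m(\gamma_q)+2n$.*

*Proof.* Let $W_0\subset W$ consist of the fields that vanish at every $t_i$. For small $h$, each piece of $\gamma$ lies in a compact part of a chart from a fixed finite atlas. For $\eta\in W_0$, that piece contributes to $I(\eta,\eta)$ the amount
$$\int\big(L_{vv}[\dot\eta,\dot\eta]+2L_{qv}[\eta,\dot\eta]+L_{qq}[\eta,\eta]\big)\,dt. \tag{4}$$
By (L1), this is at least $\int(\delta|\dot\eta|^2-C|\eta|^2)\ge(\delta-Ch^2)\int|\dot\eta|^2$, where $\delta,C>0$ depend only on $R$. So $I$ is positive definite on $W_0$ for small $h$. Since $W_0$ has codimension at most $n(N+1)$, (i) follows.

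For (ii), use smooth time-dependent coordinates along $\gamma=\gamma_q$. Then $I=I_0+B$, where $I_0$ is the integral (4) over $[0,1]$. The boundary term $B$ is the Hessian of the restriction to $Q$ of the linear function $(x,y)\mapsto p(1)y-p(0)x$.

Put $F(q')=\mathbb A(\gamma_{q'})$ for $q'$ near $q$ in $M^{N+1}$. Near $q$ we have $S=F|_P$, and $dF(q)$ is the same linear function of the endpoints. Hence $\operatorname{Hess}S=d^2F+B$ on $T_qP$.

For $\eta\in W$, write $\bar\eta=(\eta(t_i))_i\in T_qP$. The first variation formula gives $d\mathbb A(\gamma_{q'})[\eta]=dF(q')[\bar\eta]$. Differentiate in $q'$ along $u\in T_qP$, and add $B$ to both sides. With $J_u=\partial_u\gamma_q$, we obtain
$$I(J_u,\eta)=\operatorname{Hess}S(q)[u,\bar\eta].$$
Since $\bar J_u=u$, the splitting $W=\{J_u:u\in T_qP\}\oplus W_0$ is $I$-orthogonal. The form $I$ equals $\operatorname{Hess}S$ on the first summand and is positive definite on the second. This proves both equalities, and shows that $m^*-m=\dim\ker I$. Elements of $\ker I$ solve the Jacobi equation, a linear second-order system in $\mathbb R^n$, so $\dim\ker I\le2n$. ∎

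## 4. Proof of Theorem A

**Every compact family fits below the level $A$.** Given a compact set $K\subset X$, take $\kappa\mapsto\tilde\kappa$ and $\ell$ from Section 2. Choose, in this order,
$$A>\max\{L(t,q,v):|v|\le\ell+1\},\qquad R=\max(R(A),\ell),\qquad N\text{ large}.$$
Put $\sigma(\kappa)=(\tilde\kappa(t_0),\dots,\tilde\kappa(t_N))$. This point has all $|w_i|\le\ell$, so it lies in $P$ and its barrier terms vanish. By (3), its broken extremal has speed at most $\ell+1$. That curve therefore has action less than $A$, and stays within $(2\ell+1)h$ of $\tilde\kappa$. Hence
$$K\xrightarrow{\ \sigma\ }S^A\xrightarrow{\ \Gamma\ }X\quad\text{is homotopic to the inclusion.} \tag{5}$$

**Part (b).** Let $K$ be the support of a $k$-cycle that does not bound in $X$. By (5), $H_k(S^A)\ne0$. Apply (M), Lemma 2 and Lemma 3(ii).

**Part (c).** For infinitely many $k$, the proof of (b) gives a solution $\gamma_k$ with $m^*(\gamma_k)\ge k$ and $m(\gamma_k)\ge k-2n$. A subsequence with bounded action would have bounded speed by (2), and so bounded $m^*$ by Lemma 3(i). Thus $\mathbb A(\gamma_k)\to+\infty$.

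**Part (a).** Suppose that a product of $j\ge0$ positive-degree classes of $X$ is non-zero on some compact set $K$. By (5), its pullback to $S^A$ is non-zero. Then (LS), Lemma 2 and the injectivity of $\Gamma$ give $j+1$ solutions.

Over a field, every non-zero class is non-zero on the support of some cycle, and the proof would be complete. Over $\mathbb Z$, a non-zero class can vanish on all compact sets. We may assume that there are finitely many solutions, and we show that this cannot then happen.

Let $a$ exceed the actions of all solutions. Let $K_a$ be the closure in $X$ of the piecewise $C^1$ paths of action at most $a$. For every $\theta>0$, (L2) gives $\theta|v|\le L+C_\theta$, so these paths satisfy
$$|\gamma(t)-\gamma(s)|\le(a+C_\theta|t-s|)/\theta.$$
By Arzelà–Ascoli, $K_a$ is compact.

In (5), $S$ has no critical value in $[a,A]$, by Lemma 2. Its negative gradient flow therefore pushes $\sigma(K)$ into $\{S\le a\}$. So every compact subset of $X$ deforms into $K_a$, and $H_*(K_a)\to H_*(X)$ is onto. By (5) applied to $K_a$, this map factors through the homology of a compact subset of a manifold. Such a subset lies in a finite polyhedron, so $H_*(X)$ is finitely generated.

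Write $H_*(X)$ as a finite sum of cyclic groups and choose a cycle for each generator. For a generator of finite order $e$, also choose a chain bounding $e$ times that cycle. Let $K$ be the union of all their supports. Then $H_*(K)\to H_*(X)$ is split surjective. By the universal coefficient theorem, $H^*(X;\mathbb Z)\to H^*(K;\mathbb Z)$ is injective. This completes the proof of Theorem A. ∎

## 5. The Hamiltonian theorem

Let $H\in C^2([0,1]\times T^*M)$ and put $\Lambda=p\cdot H_p-H$. An orbit $z=(q,p)$ of Hamilton's equations has action $\mathbb A_H(z)=\int(p\cdot\dot q-H)\,dt=\int\Lambda\,dt$. A *solution* is now an orbit with $q\in X$ that satisfies (1).

**Theorem B.** *Assume that $\Lambda\to+\infty$ and $H/|p|\to+\infty$ uniformly as $|p|\to\infty$, and that the Hamiltonian flow is complete. Let $\mathbb F$ be a field.*

(a) *There are at least $\operatorname{cl}_{\mathbb F}(X)+1$ solutions.*

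(b) *If $H_k(X;\mathbb F)\ne0$ for infinitely many $k$, the actions of the solutions are unbounded above.*

For $\mathbb F=\mathbb Z_2$ this is [1, Theorem 6.3]. It is proved there using Cieliebak's Floer-theoretic results [7] and the Maslov index. We use instead the broken trajectories of Chaperon [6] and Laudenbach–Sikorav [11]; see [8, 10, 15] for related finite-dimensional models. To these we add the speed barrier and a penalty on large momenta.

We need the standard relative forms of (LS) and (M) [5, Chapter I]. Let $S$ be $C^2$ on a complete finite-dimensional Riemannian manifold $E$. Suppose that, for some $\varepsilon>0$, all sets $\{S\le c,\ |dS|\le\varepsilon\}$ are compact. Let $b<A$ lie below all critical values. With coefficients in $\mathbb F$:

- **(LS′)** If $\tau\in H^*(S^A,S^b)$ has non-zero product with $j$ positive-degree classes of $E$, there are at least $j+1$ critical points with $S\le A$.
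- **(M′)** If $H^k(S^A,S^b)\ne0$, the conclusion of (M) holds.

The degenerate case of (M′) follows as in Section 2, taking $S_\nu-S$ also uniformly $C^1$-small.

Identify $T^*M$ with $TM\subset\mathbb R^{2d}$. Fix $0\ne\omega\in H^k(X;\mathbb F)$, a compact set $K$ on which $\omega\ne0$, and $\ell=\ell(K)$. Put $A=1+\max(\ell|p|-H)$. As in (2), there is $R$ such that an orbit with $\Lambda\le A$ at some time has $|p|\le R$ at all times. Put $r=R+2$. The integer $N$ is even and is chosen last; all constants below are independent of it.

### Step 1. Generating functions

Consider an orbit piece $z$ on $[t_i,t_{i+1}]$ from $(x,p)$ to $(x^+,p^+)$, with $|p|\le r+2$. Define $\eta\in T_xM$ by $\Pi_{x^+}\eta=p^+$. The Hamiltonian vector field is $C^1$, so $x^+-x$ and $\eta-p$ are $O(h)$ in $C^1$. As in Lemma 1, we can use $(x,\eta)$ with $|\eta|<r+1$ as independent variables, and the same estimates hold in these variables.

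Define
$$hG_i(x,\eta)=\eta\cdot(x^+-x)-\mathbb A_H(z).$$
The first variation formula is $d\mathbb A_H(z)=\eta\cdot dx^+-p\cdot dx$. It gives
$$h\,dG_i=(x^+-x)\cdot d\eta+(p-\eta)\cdot dx. \tag{6}$$
Also $hG_i=\int\big((\eta-p(t))\cdot\dot q+H\big)\,dt$, so $G_i=H(t_i,\cdot)+O(h)$. By (6), $G_i$ is $C^2$, with bounds independent of $h$.

Multiply $G_i$ by a fixed smooth cutoff in $|\eta|$ that equals $1$ for $|\eta|\le r$ and is supported in $|\eta|<r+1$. Call the result $\hat G_i$. Choose $V\ge\ell$ bounding both $|\partial_\eta\hat G_i|$ and $|x^+-x|/h$.

### Step 2. The function and its topology

Define $P$ and $\beta$ as in Section 3, with $V$ in place of $R$. Let $\Gamma(q)$ now be the polygon through $q$, retracted to $M$. As before, $\Gamma\sigma$ is homotopic to the inclusion of $K$.

Let $E\to P$ be the vector bundle with fibre $\bigoplus_{i=0}^{N-1}T_{q_i}M$. Projection identifies consecutive summands, and $N$ is even, so the bundle is orientable. Give $E\subset P\times\mathbb R^{dN}$ the metric induced by a complete metric on $P$ and the Euclidean metric. Put $\alpha(s)=(V+1)\max(s-R-1,0)^3$ and
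$$S(q,\eta)=h\sum_{i=0}^{N-1}\Big(\eta_i\cdot w_i-\hat G_i(q_i,\eta_i)-\alpha(|\eta_i|)+\beta(|w_i|)\Big).$$

Where $|\eta_i|\ge r$, the radial derivative of $S$ in $\eta_i$ is at most
$$h\big((V+2)+V-3(V+1)\big)=-h. \tag{7}$$
On $D=\{|\eta_i|\le r\text{ for all }i\}$, all terms except the barrier are bounded. So the sets $\{S\le c,\ |dS|\le h/2\}$ lie in $D$ and are compact. Choose $b<\inf_DS$.

Over $\sigma(K)$ we have $|w_i|\le\ell$. There $S<A$ on $D$, by the choice of $A$. By (7), $S<A$ on the entire fibres over $\sigma(K)$, and $S<b$ there once $|\eta|$ exceeds some $T$. This gives maps of pairs
$$(\sigma^*E,\{|\eta|>T\})\longrightarrow(S^A,S^b)\longrightarrow(E,E\setminus\text{zero section}).$$
Let $\tau\in H^{nN}(S^A,S^b)$ be the pullback of the Thom class. By the Thom isomorphism for $\sigma^*E$,
$$\tau\cup\Gamma^*\omega\ne0\quad\text{in }H^{nN+k}(S^A,S^b). \tag{8}$$

### Step 3. No false critical points

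Let $(q,\eta)$ be a critical point with $S\le A$. By (7), all $|\eta_i|<r$. Let $z_i$ be the orbit piece determined by $(q_i,\eta_i)$. It starts at $(q_i,p_i)$ and ends over a point $q_i^+$.

Put $\lambda_i=\beta'(|w_i|)/|w_i|\ge0$ and $\mu_i=\alpha'(|\eta_i|)/|\eta_i|\ge0$, both read as $0$ at the origin. By (6),
$$dS=\sum_i\Big((q_{i+1}-q_i^+-h\mu_i\eta_i)\cdot d\eta_i+(\eta_i+\lambda_iw_i)\cdot dq_{i+1}-(p_i+\lambda_iw_i)\cdot dq_i\Big).$$
Varying $\eta_i$ in its fibre gives
$$\Pi_{q_i}(q_{i+1}-q_i^+)=h\mu_i\eta_i. \tag{9}$$
Varying an interior $q_i$, with $\eta_i$ moved by parallel transport, gives
$$\Pi_{q_i}(\eta_{i-1}+\lambda_{i-1}w_{i-1})=\Pi_{q_i}(p_i+\lambda_iw_i)+O(|q_{i+1}-q_i^+|). \tag{10}$$

Call step $i$ *free* if $|\eta_i|<R+1$. In that case $\mu_i=0$, so $q_{i+1}=q_i^+$ by (9). Hence $|w_i|\le V$ and $\lambda_i=0$.

By (9), the $i$-th term of $S$ equals
$$\mathbb A_H(z_i)+h\big(|\eta_i|\alpha'(|\eta_i|)-\alpha(|\eta_i|)+\beta(|w_i|)\big).$$
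This is at least $\mathbb A_H(z_i)$, because $\alpha$ is convex and $\alpha(0)=0$. So some piece has $\Lambda\le A$ at some time. Extend it to an orbit $z$ on $[0,1]$, along which $|p|\le R$. Every step whose piece agrees with $z$ is free.

Let step $j$ be adjacent to such a step, with common node $x$. By (10),
$$|\Pi_x(\eta_j+\lambda_jw_j)|\le R+O(h).$$
If $\lambda_j>0$, then $|w_j|>V+1$. On the other hand, $\mu_j$ is bounded and $w_j-\Pi_{q_j}w_j=O(h)$, so (9) gives
$$|w_j-\mu_j\Pi_x\eta_j|\le V+O(h)<|w_j|.$$
This forces $w_j\cdot\Pi_x\eta_j>0$. Thus, whether or not $\lambda_j$ vanishes,
$$|\Pi_x\eta_j|\le|\Pi_x(\eta_j+\lambda_jw_j)|\le R+O(h).$$
Since $\Pi_x\eta_j=\eta_j+O(h)$, step $j$ is free. Now (10) says exactly that the momenta of the two pieces agree at $x$, so $z_j$ also agrees with $z$.

All pieces therefore agree with $z$, and both penalties vanish near $(q,\eta)$. Stationarity in $(q_0,q_N)$ gives (1). So $z$ is a solution, and it determines $(q,\eta)$. Taking $\omega$ to be a cup product, (8) and (LS′) prove Theorem B(a).

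### Step 4. Bounded action bounds the degree

Suppose that the actions of all solutions are bounded above. As in (2), all solutions then lie in one compact subset of $T^*M$. In this step the constants depend only on that subset, and not on $\omega$ or $N$. This includes the $C^2$ bounds on $G_i$ at the points concerned, since (6) involves only the flow near the orbit.

By (8) and (M′), some critical point with $S\le A$ has $\operatorname{ind}^*\ge nN+k$. Near it,
$$S=\sum\eta_i\cdot(q_{i+1}-q_i)-h\sum G_i(q_i,\eta_i).$$
Consider a tangent vector with components $(\xi_i,\zeta_i)=(\delta q_i,\delta\eta_i)$ and $\xi_0=\xi_N=0$. Put $\xi_i'=(\xi_{i+1}-\xi_i)/h$. Differentiate $S$ twice, moving each $(q_i,\eta_i)$ along a geodesic of $TM\subset\mathbb R^{2d}$; the endpoints $q_0,q_N$ stay fixed. In the first sum, the accelerations are multiplied by $q_{i+1}-q_i$ or by $\eta_{i-1}-\eta_i$, and both are $O(h)$. Hence
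$$\operatorname{Hess}S\ge h\sum\big(2\zeta_i\cdot\xi_i'-C|\xi_i|^2-C|\zeta_i|^2\big).$$

Impose the $nN$ linear conditions $\Pi_{q_i}\zeta_i=\varepsilon\,\Pi_{q_i}\xi_i'$, where $\varepsilon=1/(4C)$. The components of $\zeta_i$ and $\xi_i'$ normal to $T_{q_i}M$ are $O(|\xi_i|)$ and $O(|\xi_{i+1}|)$ respectively. So $\zeta_i=\varepsilon\xi_i'+O(|\xi_i|+|\xi_{i+1}|)$, and
$$\operatorname{Hess}S\ge h\sum\big(\varepsilon|\xi_i'|^2-C'|\xi_i|^2\big).$$

Fix an integer $\nu\ge1$ with $4C'/\nu^2<\varepsilon$; we may assume $N\ge\nu$. Require also that $\xi_i=0$ at the nodes $i=\lfloor jN/\nu\rfloor$, $0\le j\le\nu$, which include both ends. Consecutive such nodes are at most $2/\nu$ apart in time. Cauchy–Schwarz therefore gives $\sum|\xi_i|^2\le(4/\nu^2)\sum|\xi_i'|^2$.

The Hessian is thus positive definite on a subspace of codimension at most $nN+n(\nu+1)$. It follows that $k\le n(\nu+1)$. Since $\nu$ does not depend on $\omega$, the cohomology of $X$, and hence its homology over $\mathbb F$, vanishes in all large degrees. This proves Theorem B(b). ∎
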